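\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sect}[1]{\bigskip\begin{center}\textsc{#1}\end{center}}
\newcommand{\subsect}[1]{\bigskip\noindent\emph{\textbf{\boldmath #1}}\par\nopagebreak}
\newcommand{\stat}[1]{\medskip\noindent\textbf{#1.---}}
\newcommand{\pf}{\medskip\noindent\emph{Proof.---} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}
\title{\textbf{On the zeros of topological zeta functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\emph{\textbf{Abstract.---} Lemahieu, Segers and Veys investigated which numbers are poles of the local topological zeta function of a polynomial in $n$ variables. We solve the corresponding problem for the zeros, in every dimension. For $n=1$ there are none. For $n=2$ all zeros are real and simple, and the numbers that occur are exactly the non-zero totally real algebraic numbers with at most one conjugate in $[-1,-1/2]$ and at most one conjugate outside $(-1,0)$. For $n\geq 3$} every \emph{non-zero algebraic number occurs. In fact, every $P\in\Q[s]$ with $P(0)\neq0$ divides the numerator of the zeta function of some weighted homogeneous polynomial in three variables.}}

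\sect{1. Introduction}

The topological zeta function goes back to a paper of Denef and Loeser from 1992, where it arose as a limit of Igusa's $p$-adic zeta functions \cite{DL1}. It is assembled from an embedded resolution as follows.

Take a non-zero $f\in\C[x_1,\ldots,x_n]$ with $f(0)=0$, and an embedded resolution $h:X\to\mathbb{A}^n$ of $f^{-1}\{0\}$. Write
\[
\operatorname{div}(f\circ h)=\sum_{i\in S}N_iE_i,\qquad
K_X=\operatorname{div}h^*(dx_1\wedge\cdots\wedge dx_n)=\sum_{i\in S}(\nu_i-1)E_i ,
\]
and for $I\subset S$ let $E_I^\circ$ consist of the points that lie on $E_i$ precisely when $i\in I$.

\stat{Definition} The (local) \emph{topological zeta function of $f$} is
\[
Z_{top,f}(s):=\sum_{I\subset S}\chi(E_I^\circ\cap h^{-1}\{0\})\prod_{i\in I}\frac1{N_is+\nu_i}\ \in\Q(s).
\]

It does not depend on $h$ \cite{DL1}. It is also a specialisation of the motivic zeta function \cite{DL2}; as the latter measures at $s=0$ all arcs through the origin, one has $Z_{top,f}(0)=1$.

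Most work on $Z_{top,f}$ concerns its poles, which according to the monodromy conjecture give eigenvalues of the local monodromy of $f$. This was proved for curves by Loeser \cite{Lo}; for recent progress in higher dimension see \cite{BSZ}, \cite{DY} and \cite{Es}. The set $\mathcal{P}_n$ of all poles in dimension $n$ was studied by Segers and Veys \cite{SV}, by Segers \cite{Se}, who showed that it lies in $[-n/2,0)$ for $n\geq2$, and by Lemahieu, Segers and Veys \cite{LSV}, who showed that it contains $[-(n-1)/2,0)\cap\Q$.

A resolution displays a denominator of $Z_{top,f}$, and the difficulty with the poles is that much of it cancels. One would therefore like to know what the \emph{numerator} can be. We do not prove new cases of the monodromy conjecture here; our subject is the set
\[
\mathcal{Z}_n:=\{\theta\in\C\mid Z_{top,f}(\theta)=0\mbox{ for some }f\in\C[x_1,\ldots,x_n]\},
\]
of which we know no earlier description. It consists of non-zero algebraic numbers, it grows with $n$, and $\mathcal{Z}_1$ is empty. Unlike the poles, the zeros need not be rational or even real:
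\[
Z_{top,\,xy(x+y)^2}=\frac{1+s-s^2}{(1+s)(1+2s)^2},\qquad
Z_{top,\,xyz(x+y+z)}=\frac{3-2s+s^2}{(1+s)^2(3+4s)} .
\]
Let $\mathcal{S}$ be the set of non-zero totally real algebraic numbers having at most one conjugate in $[-1,-1/2]$ and at most one conjugate outside $(-1,0)$. (A number counts among its own conjugates.)

\stat{Theorem 1} \emph{We have $\mathcal{Z}_2=\mathcal{S}$, and $\mathcal{Z}_n=\overline{\Q}\setminus\{0\}$ for all $n\geq3$.}

\medskip
So the golden ratio is a zero for a plane curve, whereas $\sqrt2$ needs three variables. We obtain this from a finer statement, in which `numerator' refers to $Z_{top,f}$ in lowest terms.

\stat{Theorem 2} \emph{Let $P\in\Q[s]$ be non-constant, with $P(0)\neq0$.}
\begin{itemize}
\item[(a)] \emph{If $P$ divides the numerator of $Z_{top,f}$ for some $f\in\C[x,y]$, then its roots are real and simple, at most one of them lies in $[-1,-1/2]$, and at most one lies outside $(-1,0)$.}
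\item[(b)] \emph{If $P(-1)\neq0$, the converse holds.}
\item[(c)] \emph{Without any further condition, $P$ divides the numerator of $Z_{top,f}$ for some weighted homogeneous $f\in\C[x,y,z]$.}
\end{itemize}

Part (a) is proved in section 2. It rests on the signs of the residues, which go back to Veys \cite{Ve}. Parts (b) and (c) occupy sections 3 and 4. In both we build polynomials from many copies of a few local configurations. A convexity argument gives real proportions for which the numerator vanishes modulo $P$, and it then remains to realise these by integers. As in \cite{LSV}, polynomials are allowed to have multiple factors.

The following notation is used throughout. We write $E_i(N_i,\nu_i)$ for a component with its numerical data, and we put
\[
u_m:=1-\frac1{1+ms}=\frac{s}{s+1/m}\qquad(m\in\Z_{>0}).
\]
For smooth, pairwise transversal plane branches with multiplicities $m_i$, one blow-up gives the zeta function
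\begin{equation}\label{ord}
\frac{2-\sum_iu_{m_i}}{2+s\sum_im_i}.
\end{equation}
Let $r=\deg P$ and $A=\Q[s]/(P)$. A function in $\Q(s)$ without poles at the roots of $P$ has a class in $A$, denoted by the same symbol, and this class is zero exactly when $P$ divides the numerator. Limits and convex cones are taken in $A_\R=A\otimes\R$. Since $s$ is invertible in $A$, we have $u_m\to1$ for $m\to\infty$.

Call $m$ \emph{admissible} if $P(-1/m)\neq0$. Any $r$ distinct admissible integers $m_j$ give a basis $u_{m_1},\ldots,u_{m_r}$ of $A$, because a non-trivial combination of the $1/(s+1/m_j)$ has a non-zero numerator of degree less than $r$.

\sect{2. The set $\mathcal{Z}_2$ is a subset of $\mathcal{S}$}

Let $f\in\C[x,y]$. If $f^{-1}\{0\}$ has normal crossings at the origin, then $Z_{top,f}$ has no zeros. Otherwise let $h$ be the minimal embedded resolution of the germ. Its dual graph is a tree, in which every analytic branch of the strict transform is an end vertex. We call $\nu_i/N_i$ the \emph{ratio} of $E_i$. The smallest ratio is the log canonical threshold $c$.

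\subsect{The neighbours of an exceptional curve}
Let $E(N,\nu)$ be an exceptional curve of ratio $\rho$, meeting $E_1,\ldots,E_k$. Put $\alpha_j:=\nu_j-\rho N_j$ and $\beta_j:=1-\alpha_j$. In the next lemma, the equality and the positivity of the $\beta_j$ can be found in \cite{Lo}. The proof we give is the usual computation of the different on a surface.

\stat{Lemma 1} \emph{We have $\sum_j\beta_j=2$, and $\beta_j\geq\min\{\rho,1/2\}$ for all $j$.}

\pf In $B:=\rho\operatorname{div}(f\circ h)-K_X$ the curve $E$ has coefficient $1$, the curve $E_j$ has coefficient $\beta_j$, and every branch of the strict transform has coefficient at least $\rho$. Since $K_X+B$ has degree zero on all exceptional curves, adjunction gives $\sum_j\beta_j=(B-E)\cdot E=2$.

Remove $E$ from the graph, and let $T$ be the connected component containing $E_j$. Contract exceptional $(-1)$-curves of $T$ as long as there are any. The resulting smooth surface $X'$ is still obtained from the plane by point blow-ups, so the image $E'$ of $E$ is smooth. Let $B'$ be the image of $B$, and $p$ that of $E\cap E_j$. Nothing has changed at the other points of $E$, so adjunction on $X'$ shows that $\beta_j$ is the local intersection number of $B'-E'$ and $E'$ at $p$.

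Suppose that no exceptional curve of $T$ is left. By the minimality of $h$, the tree $T$ contains a branch of the strict transform. That branch now passes through $p$, so $\beta_j\geq\rho$.

Otherwise let $F$ be the part of $B'$ supported on the remaining exceptional curves $C$ of $T$. They satisfy $C^2\leq-2$, hence $K_{X'}\cdot C=-C^2-2\geq0$, and
\[
F\cdot C\leq-(K_{X'}+E')\cdot C\leq0 .
\]
As the intersection form is negative definite, $F$ is effective. One of these curves $C$ passes through $p$. Its coefficient $b$ satisfies $bC^2\leq F\cdot C\leq C^2+1$, and therefore $\beta_j\geq b\geq1/2$. \eop

The ratio of $E_j$ is smaller than $\rho$ when $\beta_j>1$, and larger when $\beta_j<1$. So, if one neighbour of $E$ has a smaller ratio, then all the others have a larger one. Consequently, along a path that starts at a vertex of ratio $c$, the ratio increases strictly once it has left $c$. This gives the ordering of the graph found in \cite{Ve}: \emph{a component of ratio $\rho>c$ has one neighbour of smaller ratio, and all its other neighbours have a larger ratio.}

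\subsect{The signs of the residues}
Let $\rho>c$. The components of ratio $\rho$ are disjoint, so $Z_{top,f}$ has at most a simple pole at $-\rho$, and each of them contributes separately to the residue.

A branch of the strict transform contributes $1/(N\alpha_1)<0$, and in this case $\rho=1/N$. For an exceptional curve, number the neighbours so that $\beta_1>1$, and put $\beta:=\beta_2+\cdots+\beta_k<1$. Its contribution is
\[
\frac1N\Big(2-k+\sum_{j=1}^k\frac1{\alpha_j}\Big)=\frac1N\sum_{j=2}^k\Big(\frac{\beta_j}{1-\beta_j}-\frac{\beta_j}{1-\beta}\Big).
\]
This is zero for $k\leq2$ and negative for $k\geq3$. In the second case Lemma 1 gives $1>\beta\geq2\min\{\rho,1/2\}$, so $\rho<1/2$.

If $-c$ is a double pole, its leading coefficient is a sum of positive terms $1/(N_iN_j)$. Moreover $1/c$ is then an integer, since by \cite{LV} a pole of order $n$ in dimension $n$ has the form $-1/N$ with $N\in\Z_{>0}$. Finally, $Z_{top,f}$ vanishes at infinity. We have proved the following.

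\stat{Proposition} \emph{One can write
\[
(s+c)\,Z_{top,f}(s)=C+\sum_i\frac{r_i}{s+\rho_i},
\]
with $C\in\Q$, all $r_i>0$ and all $\rho_i\in(0,1/2]\cup\{1\}$.}

\subsect{The position of the zeros}
Denote this function by $G$. If the sum is empty, $G$ is the non-zero constant $c$. If not, the imaginary part of $G(s)$ is $-\operatorname{Im}(s)\sum_ir_i/|s+\rho_i|^2$, so all zeros are real. They are simple because $G'<0$ on the real line. Two distinct zeros $\theta$ and $\theta'$ satisfy
\[
\sum_i\frac{r_i}{(\theta+\rho_i)(\theta'+\rho_i)}=0 .
\]
If both lie in $[-1,-1/2]$, or both lie outside $(-1,0)$, then all terms of this sum have the same sign, which is impossible. This proves Theorem 2(a). Applied to minimal polynomials, it gives $\mathcal{Z}_2\subset\mathcal{S}$.

\sect{3. The set $\mathcal{S}$ is a subset of $\mathcal{Z}_2$}

In this section $P$ satisfies the conditions in Theorem 2(a), and $P(0)P(-1)\neq0$. Its roots are $\theta_1,\ldots,\theta_r$.

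\subsect{Embedded resolution for a union of smooth branches}
Consider
\[
f=\prod_i(y-c_ix^w)^{m_i}\ \prod_j(y-d_jx^w)(y-d_jx^w-x^{w+e_j}),
\]
where $w$, $m_i$ and $e_j$ are positive integers and all the $c_i$ and $d_j$ are distinct. Let $M$ be the degree of $f$ in $y$, and put $N:=wM$ and $\nu:=w+1$. The first $w$ blow-ups create a chain of curves $E_i(iM,i+1)$. Afterwards, a pair with exponent $e=e_j$ is separated by a further chain $F_i(N+2i,\nu+i)$, $1\leq i\leq e$. The graph below shows one single branch and one pair.

\begin{center}
\begin{picture}(100,24)(0,0)
\put(5,13){\circle*{1.5}}\put(5,13){\line(1,0){8}}\put(15,12.7){$\ldots$}
\put(22,13){\line(1,0){31}}\put(32,13){\circle*{1.5}}\put(45,13){\circle*{1.5}}
\put(55,12.7){$\ldots$}\put(62,13){\line(1,0){10}}\put(72,13){\circle*{1.5}}
\put(72,13){\line(2,1){11.3}}\put(72,13){\line(2,-1){11.3}}
\put(84,19){\circle{1.5}}\put(84,7){\circle{1.5}}
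\put(32,13){\line(0,-1){9.2}}\put(32,3){\circle{1.5}}
\put(3,16){$E_1$}\put(29,16){$E_w$}\put(43,16){$F_1$}\put(68,16){$F_e$}
\put(35,2){$(m_i,1)$}\put(87,18){$(1,1)$}\put(87,6){$(1,1)$}
\end{picture}
\end{center}

Write $a=Ns+\nu$ and $a'=a+e(2s+1)$. The sums along the chains telescope. The curves $E_1,\ldots,E_{w-1}$, together with the point $y/x^w=\infty$ of $E_w$, contribute $w/a$. The curves $F_1,\ldots,F_e$ contribute $(e/a+1-2u_1)/a'$. It follows that
\[
a\,Z_{top,f}=\nu-\sum_iu_{m_i}-\sum_j\frac{2e_js+2au_1}{a+e_j(2s+1)} .
\]
We want to prescribe the ratio $\lambda_j\in(0,1/2)$ of $F_{e_j}$, which means taking
\begin{equation}\label{ej}
e_j=\frac{\lambda_jN-\nu}{1-2\lambda_j}.
\end{equation}
With this substitution the formula becomes
\begin{equation}\label{curve}
(Ns+\nu)\,Z_{top,f}=\nu-\sum_iu_{m_i}-\sum_j\Big(v_{\lambda_j}+\frac{\nu}{N-2\nu}\,\psi_{\lambda_j}\Big),
\end{equation}
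where
\[
v_\lambda:=\frac2{1-\lambda}\Big(\frac{(1-2\lambda)s}{s+1}+\frac{\lambda^2s}{s+\lambda}\Big),\qquad
\psi_\lambda:=\frac{2(1-2\lambda)s^2}{(s+1)(s+\lambda)} .
\]
From here on $m$ is always admissible, and $\lambda$ is a rational number in $(0,1/2)$ with $P(-\lambda)\neq0$. So $u_m$, $v_\lambda$ and $\psi_\lambda$ have classes in $A$.

\subsect{A solution in real numbers}
Let $\mathcal{U}\subset A_\R$ be the convex cone generated by the $u_m$.

\stat{Lemma 2} \emph{There are finitely many $\lambda_j$ and real numbers $\sigma_j>0$ such that $1-\sum_j\sigma_jv_{\lambda_j}$ is an interior point of $\mathcal{U}$.}

\pf It suffices to show that $1$ is interior to the cone $\mathcal{C}$ generated by all $u_m$ and $v_\lambda$. Indeed, then $1-\varepsilon u\in\mathcal{C}$ for an interior point $u$ of $\mathcal{U}$ and a small $\varepsilon>0$, and the lemma follows.

Suppose that $1$ is not interior. Then there is a linear form $\Lambda\neq0$ on $A_\R$ with $\Lambda\geq0$ on $\mathcal{C}$ and $\Lambda(1)\leq0$. Since $A_\R\cong\R^r$ by evaluation at the $\theta_i$, the function
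\[
H(t):=\Lambda\Big(\frac s{s+t}\Big)
\]
is a non-zero real combination of the $1/(t+\theta_i)$. The inequalities $\Lambda(v_\lambda)\geq0$ read $\lambda^2H(\lambda)\geq-(1-2\lambda)H(1)$. Near a simple pole $H$ would be unbounded from below, so $H$ has no pole in $(0,1/2)$. By our assumptions on $P$, this leaves at most one pole $t_1\in[1/2,1)$ and at most one pole $t_2\notin[0,1]$.

Next, $H(1/m)\geq0$ for all admissible $m$, while $H(0)=\Lambda(1)\leq0$. Hence $H(0)=0$. As $H$ also vanishes at infinity, both poles occur, and $H$ is a non-zero multiple of $t/((t-t_1)(t-t_2))$. But then $H(1)$ and $H(1/m)$ have opposite signs for large $m$, a contradiction. \eop

\subsect{A divisibility property}
The coefficient of $\psi_\lambda$ in (\ref{curve}) depends on $M$, so we have to keep track of the multiplicities too. Let $\Gamma\subset A\times\Q$ be the group, and $\widetilde{\mathcal{U}}\subset A_\R\times\R$ the convex cone, generated by the vectors $(u_m,m)$. Because $(u_m,m)/m\to(0,1)$, these vectors span the whole space. In particular every element of $A\times\Q$ has a positive multiple in $\Gamma$. Put $\Gamma_0:=\{g\in A\mid(g,0)\in\Gamma\}$.

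\stat{Lemma 3} \emph{For infinitely many primes $\ell$, the group $\Gamma_0$ is stable under division by $\ell$.}

\pf Take $\ell$ completely split in the splitting field of $P$, so that the $\theta_i$ can be viewed in $\Q_\ell$. Discarding finitely many $\ell$, we may assume that all $\theta_i$, $1+\theta_i$ and $\theta_i-\theta_j$ ($i\neq j$) are $\ell$-adic units. The $\ell$-primary part of the torsion group $A/\Gamma_0$ is $\Q_\ell^r/W$, where $W$ is the $\Z_\ell$-span of $\Gamma_0$ in $A\otimes\Q_\ell=\Q_\ell^r$. We must show that $W=\Q_\ell^r$.

Certainly $W\supset\ell^b\Z_\ell^r$ for some $b$. Given $i$ and $k\geq1$, choose an admissible $m\equiv-1/\theta_i\bmod\ell^k$. The element $u_m-mu_1$ of $\Gamma_0$ has an $i$th coordinate of valuation at most $-k$, and its other coordinates lie in $\Z_\ell$. Multiplying it by $\ell^b$, we see that $W$ contains $\ell^{b-k}$ times the $i$th basis vector. Here $i$ and $k$ were arbitrary. \eop

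\subsect{A solution in integers}
Take $\lambda_j$ and $\sigma_j$ as in Lemma 2, and abbreviate $v_j=v_{\lambda_j}$ and $\psi_j=\psi_{\lambda_j}$. The interior of $\widetilde{\mathcal{U}}$ projects onto that of $\mathcal{U}$, and $(0,1)$ lies in the closure of $\widetilde{\mathcal{U}}$. So we can fix a positive integer $q$ for which $(1,q)-\sum_j\sigma_j(v_j,2)$ is interior to $\widetilde{\mathcal{U}}$. Next fix a positive integer $L$ such that, for all $j$,
\[
L(1,q),\ L(v_j,2),\ L(\psi_j,0)\in\Gamma\qquad\mbox{and}\qquad
\frac{L}{1-2\lambda_j},\ \frac{L\lambda_j}{1-2\lambda_j}\in\Z,
\]
and a prime $\ell\nmid Lq$ as in Lemma 3. Choose positive $\gamma_j\in L\,\Z[1/\ell]$ so close to $\sigma_j/q$ that
\[
\xi:=(1,q)-q\sum_j\gamma_j(v_j,2)
\]
is still interior to $\widetilde{\mathcal{U}}$. Let $k$ be such that all $\ell^k\gamma_j$ lie in $L\Z$.

Now let $w$ run through the arithmetic progression defined by
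\[
w\equiv-1\bmod L,\qquad qw\equiv2\bmod\ell^k .
\]
Then $l_j:=\gamma_j(qw-2)$ is a multiple of $L$. By Lemma 3 we also have $\gamma_j(\psi_j,0)\in\Gamma$, and therefore
\[
T_w:=(w+1)(1,q)-\sum_jl_j(v_j,2)-\sum_j\gamma_j(\psi_j,0)
\]
belongs to $\Gamma$.

Fix one value $w_0$, and write $T_{w_0}$ as an integral combination of finitely many $(u_m,m)$. After enlarging this finite set, the interior point $\xi$ is a combination of the same vectors with strictly positive rational coefficients. Now $T_w=T_{w_0}+(w-w_0)\xi$. So, if $w-w_0$ is large and sufficiently divisible, then
\begin{equation}\label{Tw}
T_w=\sum_mn_m(u_m,m)\qquad\mbox{with }n_m\in\Z_{\geq0}.
\end{equation}

For such a $w$, let $f$ have $n_m$ single branches of multiplicity $m$ for each $m$, and for each $j$ let it have $l_j$ pairs with exponent
\[
e_j=(w+1)\frac{\lambda_jqw-1}{1-2\lambda_j}\in\Z_{>0}.
\]
The second coordinate of (\ref{Tw}) says that $M=q(w+1)$. Hence (\ref{ej}) holds, and $\nu/(N-2\nu)=1/(qw-2)$. The first coordinate of (\ref{Tw}) then says that the right hand side of (\ref{curve}) is zero in $A$. The root $-1/(qw)$ of $Ns+\nu$ is not a root of $P$ when $w$ is large, so $P$ divides the numerator of $Z_{top,f}$. This proves Theorem 2(b).

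We obtain $\mathcal{S}\setminus\{-1\}\subset\mathcal{Z}_2$. For $f=(y^2-x^6)^2$, formula (\ref{curve}) gives $Z_{top,f}=(1+s)/((1+2s)(1+3s))$, so also $-1\in\mathcal{Z}_2$. Thus $\mathcal{Z}_2=\mathcal{S}$.

\sect{4. The set $\overline{\Q}\setminus\{0\}$ is a subset of $\mathcal{Z}_n,\quad n\geq3$}

Now $P$ is arbitrary, with $P(0)\neq0$. In (\ref{curve}) every $u_m$ comes with a minus sign. In three variables both signs are available. A curve of large genus on an exceptional surface gives a large positive multiple of $u_m$, and the substitution $t=z^\kappa$ gives a large negative one. We let these two nearly cancel, and correct what is left by imposing singular points on the curves.

\subsect{A pencil with prescribed multiple points}
Give $x,y,t$ the weights $1,1,2$. Let $Y$ be the weighted projective plane without its vertex $(0:0:1)$, and let $C\subset Y$ be the curve $t=0$. So $Y$ is the total space of $\mathcal{O}_{\PP^1}(2)$, and $C$ is its zero section.

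\stat{Lemma 4} \emph{Let $k\geq2$, let $d$ be a positive multiple of $2(k+1)$, and let $\delta_1,\ldots,\delta_R\in\Z_{\geq0}$ satisfy $\sum_i\delta_i\leq d^2/(9k^2)$. Then there are forms $F$ and $G$ of degree $2d$ for which the curves $C_i=\{F-iG=0\}$, $1\leq i\leq R$, have the following properties.}
\begin{itemize}
\item[(i)] \emph{The curve $C_i$ avoids the vertex and meets $C$ transversally, in $2d$ points.}
\item[(ii)] \emph{The singular points of $C_i$ are exactly $\delta_i$ ordinary $k$-fold points.}
\item[(iii)] \emph{The curves $F=0$ and $G=0$ meet transversally, in $2d^2$ points of $Y\setminus C$.}
\end{itemize}

\pf Put $\sigma=d/(2(k+1))$, so that $\sigma^2\geq\sum_i\delta_i$. In the chart $x=1$ consider the grid $\Sigma=\{1,\ldots,\sigma\}^2$ and the ideal
\[
I=(\phi(y),\phi(t)),\qquad\mbox{where }\phi(y)=\prod_{a=1}^{\sigma}(y-a)^{k+1}.
\]
At every point of $\Sigma$, this ideal lies in the $(k+1)$th power of the maximal ideal. Since $\deg\phi=d/2$, every class modulo $I$ comes from a form of degree $2d$.

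Assign to each $i$ its own $\delta_i$ points of $\Sigma$. Prescribe the classes modulo $I$ as follows: $G\equiv1$ everywhere, $F\equiv i+(y-a)^k+(t-b)^k$ at a point $(a,b)$ assigned to $i$, and $F\equiv0$ at the other points of $\Sigma$. Then $C_i$ meets $\Sigma$ exactly in the points assigned to $i$, and has ordinary $k$-fold points there.

We may still add to $F$ and to $G$, independently, any forms of degree $2d$ in the ideal generated by $x^{d/2}\phi(y/x)$ and $x^d\phi(t/x^2)$. These two generators have no common zero outside $\Sigma$, and the forms of any given degree $\geq2$ realise all $1$-jets at each point of $Y$. Hence the added forms realise all $1$-jets at each point of $Y\setminus\Sigma$. Also, not all of them vanish at the vertex.

At a given point of the surface $Y\setminus\Sigma$, a singularity of some $C_i$ or a non-transversal base point is therefore a condition of codimension three on $(F,G)$. At a given point of the curve $C$, a tangency with some $C_i$ or a base point is a condition of codimension two. A general choice avoids all of these. The numbers of intersection points follow from B\'ezout's theorem. \eop

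On $Y$ we have $C_i^2=2d^2$ and $K_Y\cdot C_i=-4d$, and an ordinary $k$-fold point has Milnor number $(k-1)^2$. Hence $\chi(C_i)=4d-2d^2+(k-1)^2\delta_i$. Let $C_i^\circ$ be what remains of $C_i$ after removing its singular points, the base points and the points on $C$. Then
\[
\chi(C_i^\circ)=2d-4d^2+k(k-2)\delta_i .
\]

\subsect{Embedded resolution for $\prod_i(F-iG)(x,y,z^\kappa)^{m_i}$}
Call this polynomial $f$. Here $\kappa$ is an odd positive integer and $m_1,\ldots,m_R$ are positive integers. Put
\[
M:=\sum_im_i,\qquad U:=\sum_iu_{m_i},\qquad a:=2\kappa dMs+2\kappa+2 .
\]
The polynomial $f$ is homogeneous of degree $2\kappa dM$ for the weight vector $v_0=(\kappa,\kappa,2)$.

We begin with a toric modification, in the manner of \cite[Section 5]{DL1}. Let $e_1,e_2,e_3$ be the standard basis, let $v'=(v_0+e_1+e_2)/2$, and let $v_0,v_1,\ldots,v_l=e_3$ be the primitive vectors of a regular subdivision of the plane cone $\langle v_0,e_3\rangle$. The cones
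\[
\langle e_1,e_2,v'\rangle,\qquad\langle e_i,v',v_0\rangle,\qquad\langle e_i,v_j,v_{j+1}\rangle\qquad(i=1,2,\quad0\leq j<l)
\]
form a regular subdivision of the octant, and the modification is an isomorphism outside the origin. Denote by $E'$ and $E_j$ the divisors of $v'$ and $v_j$. The fibre over the origin consists of $E'\cong\PP^2$ and the ruled surfaces $E_0,\ldots,E_{l-1}$, while $E_l$ is the strict transform of the plane $z=0$. We split this fibre into three parts.

\medskip
\emph{The surface $E'$.} The initial form of $f$ for $v'$ is a multiple of $z^{\kappa dM}$, so the strict transform of $f^{-1}\{0\}$ misses $E'$. The numerical data of $E'$ are $(\kappa dM,\kappa+2)$, with linear form $(a+2)/2$, and $E'$ meets $E_0$ in a line. Its contribution is
\[
\frac2{a+2}\Big(1+\frac2a\Big)=\frac2a .
\]

\emph{The part lying on $E_1\cup\cdots\cup E_l$.} In the chart of $\langle e_2,v_j,v_{j+1}\rangle$ we have
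\begin{equation}\label{chart}
f=x^{2dM}\prod_i(F-iG)(1,\,y/x,\,z^\kappa/x^2)^{m_i}.
\end{equation}
Here $y/x$ is one of the coordinates, $x$ and $z^\kappa/x^2$ are monomials in the other two, and $z^\kappa/x^2$ vanishes on $E_1,\ldots,E_l$. The charts containing $e_1$ are symmetric. By (i) and (iii), the total transform already has normal crossings along this part.

The strata outside the curves $E_j\cap E_{j+1}$ are $\C^*$-bundles, and contribute nothing. Each $E_j\cap E_{j+1}$ is a projective line that meets the $i$th factor in $2d$ points. The linear form $Ns+\nu$ belonging to a vector $v=(b,b,b')\in\langle v_0,e_3\rangle$ is $a(v)=2dMbs+2b+b'$. It depends linearly on $v$, so the following sum telescopes, and the contribution is
\[
(2-2dU)\sum_{j=0}^{l-1}\frac1{a(v_j)a(v_{j+1})}=(2-2dU)\,\frac{\kappa}{a(v_0)a(e_3)}=\frac{\kappa(2-2dU)}{a}.
\]
The factor $\kappa$ is the multiplicity of the cone $\langle v_0,e_3\rangle$.

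\medskip
\emph{The rest of $E_0$.} The functions $y/x$ and $t/x^2=z^\kappa/x^2$ identify $E_0\setminus(E'\cup E_1)$ with $Y\setminus C$. By (\ref{chart}), the total transform is here the union of $E_0$ and a cylinder over the curve $\sum_im_iC_i$. Blowing up the lines over the multiple points of this curve completes the resolution. So a point of $Y\setminus C$ contributes $1/a$ times the local zeta function of the curve at that point. These zeta functions follow from (\ref{ord}) and are listed in Table 1.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}\hline
stratum & Euler characteristic & local zeta function\\ \hline
$C_i^\circ$ & $2d-4d^2+k(k-2)\delta_i$ & $1-u_{m_i}$\\
singular points of $C_i$ & $\delta_i$ & $(2-ku_{m_i})/(2+km_is)$\\
base points & $2d^2$ & $(2-U)/(2+Ms)$\\ \hline
\end{tabular}

\medskip\emph{Table 1}
\end{center}

At all other points the local zeta function is $1$, and $\chi(Y\setminus C)=0$. Adding the three parts and writing $K:=\kappa+1$, we arrive at
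\begin{equation}\label{surf}
a\,Z_{top,f}=2K+2d(2d-K)U+2d^2\Big(\frac{2-U}{2+Ms}-1\Big)-\sum_i\delta_i\tau_i,
\end{equation}
where
\[
\tau_i:=k(k-2)u_{m_i}+1-\frac{2-ku_{m_i}}{2+km_is}.
\]

\subsect{The polynomial $P$ divides the numerator of $Z_{top,f}$}
We choose the parameters one after another. Put $p=36r$ and $R=r+p$, and take distinct admissible $m_1,\ldots,m_r$.

For $i\leq r$ and large $k$, the function $\tau_i$ has a class in $A$, and $\tau_i/k^2\to u_{m_i}$. So we can fix $k$ such that $\tau_1,\ldots,\tau_r$ is a basis of $A$ in which all coordinates of $u_{m_1}+\cdots+u_{m_r}$ lie in $(0,2/k^2)$.

Give the remaining $p$ curves a common multiplicity $b$, and put $\delta_i=0$ for them. When $b\to\infty$, we have $u_b\to1$ and $M\to\infty$, so that
\[
\xi:=\frac Up-1+\frac{2-U}{2+Ms}\ \longrightarrow\ \frac{u_{m_1}+\cdots+u_{m_r}}p .
\]
Fix $b$ so large that $\xi=\sum_{i\leq r}x_i\tau_i$ in $A$, with rational $x_i\in(0,2/(pk^2))$. Write also $1=\sum_{i\leq r}y_i\tau_i$ with $y_i\in\Q$.

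Finally put
\[
K=\Big(2-\frac1p\Big)d\qquad\mbox{and}\qquad\delta_i=2d^2x_i+2Ky_i\quad(i\leq r).
\]
If $d$ is large and sufficiently divisible, then $K$ is an even integer and the $\delta_i$ are positive integers with
\[
\sum_i\delta_i<\frac{4rd^2}{pk^2}=\frac{d^2}{9k^2}.
\]
So Lemma 4 applies, and with $\kappa=K-1$ we obtain a polynomial $f$. In $A$, the right hand side of (\ref{surf}) equals
\[
2K+2d^2\xi-\sum_{i\leq r}\delta_i\tau_i=0 .
\]
The root $-K/(\kappa dM)$ of $a$ tends to $0$ as $d$ grows, so for large $d$ it is not a root of $P$. This proves Theorem 2(c).

Thus $\mathcal{Z}_3=\overline{\Q}\setminus\{0\}$. Adding unused variables does not change the zeta function, and the proof of Theorem 1 is complete.

\sect{5. Some remarks}

\noindent\textbf{(1)} Zeros are responsible for the disappearance of poles in products: if $f$ and $g$ involve different variables, the product of two resolutions shows that $Z_{top,fg}=Z_{top,f}Z_{top,g}$. By Theorem 2(c), for \emph{every} $g$ there is an $f$ in three further variables such that none of the poles of $Z_{top,g}$, whatever its order, is a pole of $Z_{top,fg}$. Three variables are needed, since by Theorem 2(a) a factor in two variables lowers the order of a pole by at most one.

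\medskip
\noindent\textbf{(2)} The same contrast appears at infinity. For curves, the Proposition shows that the rational function $Z_{top,f}$ has degree $-1$ or $-2$. In three variables the degree is not bounded from below. Indeed, the last step of section 4 also works in $A=\Q[s^{-1}]/(s^{-r})$, where the $u_{m_i}$ form a basis by Vandermonde's determinant and the same limits hold. It then produces an $f$ with $a\,Z_{top,f}=O(s^{-r})$.

\medskip
\noindent\textbf{(3)} The description of $\mathcal{Z}_2$ is reminiscent of the theorem of Salez that every totally real algebraic integer is an eigenvalue of a tree \cite{Sa}, although neither that result nor its method is used here. Our extra conditions on the conjugates reflect the gap between $-1$ and $-1/2$, whose role for the poles was discovered in \cite{SV}.

\medskip
\noindent\textbf{(4)} Theorem 2(a) applies in particular to reduced curves, but both of our constructions rely on multiple factors. We have not determined which zeros occur for isolated singularities.

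\end{document}
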